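\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Absence of a Self-Energy Barrier between Global and Magnetic Monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
I prove that the self-energy of a static point charge in the exact spacetime of a regular
global monopole decreases strictly from the center outwards, for any non-negative Goldstone
potential and $8\pi G\eta^2\le 1/50$. A curvature criterion gives the same conclusion for a
class of cores with arbitrary solid angle deficit. For a 't Hooft--Polyakov monopole of any
size, the force at first order in $G$ is repulsive at every separation. To this order the
composite defect bound only by gravity is therefore unstable.
\end{abstract}
\maketitle

In a Comment on the composite global and magnetic monopole of Ref.~\cite{JUE}, Ach\'ucarro
and Urrestilla \cite{AU} argued that the defect should break up, since a charge is repelled
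by a solid angle deficit \cite{EC} and the global core has negative mass \cite{HL}. They did
not compute the force between overlapping cores. Bezerra de Mello \cite{Reply} answered with
a qualitative argument that the self-energy of the charge vanishes at the center and has a
maximum near the core radius, so that a barrier opposes the separation. Later calculations
with model cores appeared to confirm the barrier. Bezerra de Mello and Saharian \cite{BS}
gave the mode sum for a general core. For a flat interior bounded by a thin shell (the
flower-pot model) they found a nonzero minimum at the center, and concluded that the
composite can be stable. A barrier was also reported for an interior of constant curvature
(the ballpoint-pen model) \cite{BSB}. However, neither model solves the equations of the
Goldstone field. The stability question was left open in \cite{AHU}, and I know of no later
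work that finds the sign of the force inside the actual core. Here I determine that sign.

Let me first fix the notation. The metric
\begin{equation}
ds^2=-N^2(r)\,dt^2+\frac{dr^2}{\alpha^2(r)}+r^2d\Omega^2
\end{equation}
is smooth, with a regular center, no horizon and $N(\infty)=1$. Its optical metric, the
spatial part divided by $N^2$, is
\begin{equation}
R^2(d\xi^2+d\Omega^2),\qquad R=\frac rN,\qquad d\xi=\frac{dr}{\alpha r},\qquad
-\infty<\xi<\infty .
\end{equation}
A dot denotes $d/d\xi$, and $S$ is the optical scalar curvature. I shall use
\begin{equation}\label{defs}
a=\frac{\dot R}{R},\qquad W=\frac{1-a^2}{4}-\frac{\dot a}{2}=\frac{R^2S}{8},\qquad
z=1-a^2+\dot a,\qquad b=\dot z+az=-\frac{R^2\dot S}{4}.
\end{equation}
By conformal invariance (see \cite{SA} for its use in self-force problems), the potential of
a static charge $q$ is $q{\cal G}$, where $\nabla^2{\cal G}=-4\pi\delta$ in the optical
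metric and ${\cal G}$ vanishes at infinity. If $\ell$ is the optical distance, the
self-energy is
\begin{equation}
U=\frac{q^2}{2}H,\qquad
H({\bf x})=\lim_{{\bf x}'\to{\bf x}}\left[{\cal G}({\bf x},{\bf x}')
-\frac{1}{\ell({\bf x},{\bf x}')}\right].
\end{equation}
This is the usual Hadamard subtraction, which renormalizes the mass \cite{BS}. By duality
the same $U$ applies to a magnetic charge. The results are the following.

\medskip\noindent
(A) {\it Suppose that $a>0$ everywhere, and that the space is conical at infinity:
$a\to a_\infty\in(0,1)$ and $\dot a,\ddot a\to0$. If $S$ does not increase with $r$, then
$dU/dr<0$ for all $r>0$.}

\medskip\noindent
(B) {\it Let $\chi^a=\eta f(r)\hat x^a$ be a self-gravitating global monopole with a smooth
potential $V\ge0$. That is, $f$ is positive and nondecreasing for $r>0$, and $f\to1$,
$r\,df/dr\to0$, $r^2V\to0$ at infinity. If $\Delta=8\pi G\eta^2\le1/50$, then $dU/dr<0$ for
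all $r>0$. The self-energy falls to zero from its maximum}
\begin{equation}\label{center}
U(0)=\frac{q^2\Delta}{4}\int_0^\infty\frac N\alpha\left(\frac{df}{dr}\right)^2dr .
\end{equation}

\medskip\noindent
(C) {\it Let such a global monopole and a unit 't Hooft--Polyakov monopole interact only
through gravity. To first order in $G$, their interaction energy $E(d)$ at separation $d$
satisfies $E'(d)<0$ for all $d>0$, and $E''(0)<0$. This holds for all values of the gauge
coupling, the Higgs self-coupling and the two symmetry breaking scales.}

\medskip
Statements (A) and (B) concern a test charge and involve no expansion in $G$. The range in
(B) includes all $\eta\le3\times10^{17}$ GeV, and so the grand unified monopoles of
\cite{BV}.

Both (A) and (B) rest on an exact formula for the force. To derive it, assume for the moment
that $b$ is bounded and that
\begin{equation}\label{hyp}
0<\inf a,\qquad a\le1,\qquad 0\le W\le w\le\tfrac34
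\end{equation}
for a constant $w$. Place the charge at $\xi_0$, let $R_0=R(\xi_0)$, and expand
${\cal G}=R_0^{-1}\sum_l(2l+1)g_l(\xi)P_l(\cos\gamma)$. Then
\begin{equation}\label{mode}
\ddot g_l+a\dot g_l-l(l+1)g_l=-\delta(\xi-\xi_0).
\end{equation}
Write $\dot g_l/g_l=p_l-a/2$ for $\xi<\xi_0$ and $\dot g_l/g_l=-m_l-a/2$ for $\xi>\xi_0$.
The functions $p_l(\xi)$ and $m_l(\xi)$ do not depend on $\xi_0$. Set
\begin{equation}
y_l=\frac1{p_l+m_l},\qquad c_l=(m_l-p_l+a)\,y_l ,
\end{equation}
so that $g_l(\xi_0)=y_l(\xi_0)$. Away from the charge, $\psi=R^{1/2}g_l$ obeys
$\ddot\psi=(\nu_l^2-W)\psi$ with $\nu_l=l+\frac12$. Sturm comparison therefore gives
\begin{equation}\label{sturm}
\mu_l\equiv\sqrt{\nu_l^2-w}\ \le\ p_l,\,m_l\ \le\ \nu_l\qquad(l\ge1).
\end{equation}
In particular $(2l+1)y_l=1+O(l^{-2})$ and $(2l+1)c_l=a+O(l^{-1})$, uniformly in $\xi$.
Splitting the points along the sphere $\xi=\xi_0$, where
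$1/\ell=R_0^{-1}\sum_lP_l(\cos\gamma)+O(\gamma)$, one obtains
\begin{equation}\label{H}
H=\frac1R\sum_{l=0}^\infty\left[(2l+1)y_l-1\right].
\end{equation}
The sum is bounded, because $y_0=R\int_\xi^\infty d\xi'/R\le1/\inf a$. Thus $H\to0$ at
infinity. Also, $y_l/R$ is a constant times the product of the regular and decaying
solutions of (\ref{mode}), so its derivative is $-c_l/R$.

The derivatives of the separate terms of (\ref{H}) have no definite sign. I shall regroup
them in neighboring pairs, by an identity in the spirit of that of Kazdan and Warner
\cite{KW}. Drop the index $l$, let a subscript $+$ stand for $l+1$, and define
\begin{align}
{\cal M}_l&=l\,g\dot g_+-(l+2)\,\dot g g_+ ,\\
{\cal F}_l&=\dot g\dot g_+-a{\cal M}_l-l(l+2)\,gg_+ .
\end{align}
Equation (\ref{mode}) gives $\dot{\cal F}_l=-z{\cal M}_l$ for $\xi\ne\xi_0$, and
${\cal F}_l$ vanishes at $\xi=\pm\infty$. Hence the integral of $z{\cal M}_l$ equals the
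jump of ${\cal F}_l$ at the charge:
\begin{equation}\label{pair}
\int z{\cal M}_l\,d\xi=\Big\{\tfrac12(c_l+c_{l+1})-a\left[(l+2)y_{l+1}-l\,y_l\right]
\Big\}_{\xi_0}.
\end{equation}
Multiplied by $2(l+1)$, the last bracket telescopes, and
\begin{equation}\label{partial}
\sum_{l<L}2(l+1)\int z{\cal M}_l\,d\xi=\sum_{l<L}\left[(2l+1)c_l-a\right]
+\left[Lc_L+La-2aL(L+1)y_L\right].
\end{equation}
The final bracket is $O(1/L)$ by the estimates after (\ref{sturm}). The sum preceding it is
$-R$ times the derivative of the corresponding partial sum of (\ref{H}). On the left I
integrate by parts, using $d(Rz)/d\xi=Rb$. As $L\to\infty$ this yields
\begin{equation}\label{force}
-R_0\dot H(\xi_0)=\int_{-\infty}^\infty b\,J\,d\xi,\qquad
J=\sum_{l=0}^\infty2(l+1)J_l,\qquad
J_l(\xi)=R\int_\xi^\infty\frac{{\cal M}_l}{R}\,d\xi' .
\end{equation}
The bounds below show that $\int|J_l|\,d\xi=O(l^{-3})$, locally uniformly in $\xi_0$. This
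justifies the limit and the termwise differentiation.

The essential fact is that the kernel $J$ is positive.\footnote{As a check, in the flat
limit $\int J\,d\xi=\pi^2/16$, and $J\simeq R/3R_0$ for $R\ll R_0$. A pointlike global
monopole has $b=\Delta$ at first order, so (\ref{force}) gives the known
$U=\pi^2q^2\Delta/32r$ \cite{EC,BSB}. A small central mass $M$ has $\int Rb\,d\xi=6GM$, and
(\ref{force}) gives the repulsion $GMq^2/r^3$ of \cite{SW}.}
For $l=0$, $\dot g_0$ vanishes when $\xi<\xi_0$ and equals $-R_0/R$ when $\xi>\xi_0$. So the
first term of $J$ is
\begin{equation}
j(\xi)\equiv2J_0=4R_0R(\xi)\int_{\max(\xi,\xi_0)}^\infty\frac{g_1}{R^2}\,d\xi' .
\end{equation}
The integrand decays at the logarithmic rate $m_1+5a/2\le4$, and $y_1\ge1/3$. Consequently
\begin{equation}\label{j}
j(\xi_0)\ge\tfrac13,\qquad \frac{d\ln j}{d\xi}\ge a-4,\qquad
j(\xi)=j(\xi_0)\frac{R}{R_0}\quad\text{for }\xi<\xi_0 .
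\end{equation}

For the other terms put $n=l+1\ge2$. Let $D=\nu m_+-\nu_+m$ for $\xi>\xi_0$ and
$D=\nu p_+-\nu_+p$ for $\xi<\xi_0$. Substitution shows that
\begin{equation}
\frac{{\cal M}_l}{R}=-\frac12\frac{d}{d\xi}\frac{gg_+}{R}\mp D\,\frac{gg_+}{R},
\end{equation}
with the upper sign for $\xi>\xi_0$. Define
$\delta_l(\xi)=-(R/gg_+)\int D\,gg_+R^{-1}d\xi'$, where the integral runs over
$(\xi,\infty)$ if $\xi>\xi_0$ and over $(-\infty,\xi)$ if $\xi<\xi_0$. With $\theta$ the step
function,
\begin{equation}\label{Jl}
J_l=\left(\tfrac12+\delta_l\right)gg_+
+\theta(\xi_0-\xi)\,\frac{R}{R_0}\,(yy_+)_{\xi_0}
\left[\delta_l(\xi_0^+)-\delta_l(\xi_0^-)\right].
\end{equation}
Since $w\le3/4$, we have $\nu-\mu=w/(\nu+\mu)<1/3$ and $\nu_+-\mu_+<1/6$. It follows from
(\ref{sturm}) that
\begin{equation}
-w\,\frac{n-\frac12}{2n}\le D\le w\,\frac{n+\frac12}{2n-\frac43}.
\end{equation}
For $\xi>\xi_0$ the function $gg_+/R$ decays at the rate $m+m_++2a\ge2n-\frac12$. For
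$\xi<\xi_0$ it grows at the rate $p+p_+-2a\ge2n-\frac52$. Dividing the bounds on $D$ by these
rates gives, for every $n\ge2$,
\begin{equation}\label{delta}
\delta_l\le\frac{w}{4(n-1)},\qquad
\delta_l\ge-\frac{w}{3(n-1)}\ \ (\xi>\xi_0),\qquad
\delta_l\ge-\frac{5w}{8(n-1)}\ \ (\xi<\xi_0).
\end{equation}
In particular $\frac12+\delta_l>0$. Summing (\ref{Jl}),
\begin{equation}
J=j+K+\epsilon\,\theta(\xi_0-\xi)\frac R{R_0},\qquad
K=\sum_{n\ge2}n\,(1+2\delta_l)\,gg_+\ge0,
\end{equation}
where $\epsilon=\sum_{n\ge2}2n\,(yy_+)_{\xi_0}[\delta_l(\xi_0^+)-\delta_l(\xi_0^-)]$. Now
$\mu^2\mu_+^2\ge n^4-2n^2\ge n^4/2$, so $2n\,yy_+\le5/(7n)$. Together with (\ref{delta}) and
$\sum_{n\ge2}1/[n(n-1)]=1$, this gives $-5w/12\le\epsilon\le5w/8$. By (\ref{j}),
$R/R_0\le3j$ for $\xi<\xi_0$, and therefore
\begin{equation}\label{kernel}
0<\left(1-\tfrac54w\right)j\ \le\ J\ \le\ \left(1+\tfrac{15}8w\right)j+K .
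\end{equation}

Statement (A) now follows. Its hypotheses say that $b\ge0$, and also that $W\ge0$, since $S$
decreases to zero. Integrating
\begin{equation}\label{aone}
\frac{d}{d\xi}\left[R(1-a^2)\right]=4aRW
\end{equation}
and $d(Rz)/d\xi=Rb$ from the center gives $a\le1$ and $z\ge0$. Then
$W=\frac34(1-a^2)-\frac12z\le\frac34$, so (\ref{hyp}) holds. Since $b$ is bounded and tends
to $a_\infty(1-a_\infty^2)>0$, Eqs.~(\ref{force}) and (\ref{kernel}) give $\dot H<0$.

The proof allows a downward jump of $S$. This adds a positive delta function to $b$;
Eq.~(\ref{force}) still holds away from the jump, and (\ref{H}) shows that $U$ is continuous
across it. The ballpoint-pen model is of this kind. Its self-energy is therefore finite and
strictly decreasing for every deficit, contrary to \cite{BSB}.\footnote{The logarithmic
barrier of \cite{BSB} comes from Eq.~(48) of its arXiv version, in which hypergeometric
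factors are replaced by unity. In the notation of that paper,
$\alpha\lambda_l=l+(1-\alpha)/2+O(l^{-1})$ and
$P^{-l-1/2}_{-1/2}(\alpha)/P^{-l-1/2}_{1/2}(\alpha)=1+(1-\alpha)/(2l)+O(l^{-2})$. The two
corrections cancel in its Eq.~(24). Hence $\gamma_l=O(l^{-2})$, and the series converges at
the boundary.} In the flower-pot model $S$ rises at the shell, so (A) does not apply and
there is no conflict with \cite{BS}.

I now turn to the actual global monopole. Put $\phi=\sqrt\Delta\,f$, $v=8\pi Gr^2V$ and
$\omega=-\dot N/N$, so that $a=\alpha+\omega$. The Einstein equations give
\begin{gather}
\frac{d}{dr}\left[r(1-\alpha^2)\right]=\tfrac12\dot\phi^2+\phi^2+v,\qquad
P\equiv1-\alpha^2+2\alpha\omega=\phi^2+v-\tfrac12\dot\phi^2,\label{E1}\\
\dot\alpha=-\alpha\omega-\tfrac12\dot\phi^2,\qquad
\dot\omega=v-\alpha\omega+\omega^2 .\label{E2}
\end{gather}
In terms of $X=N/\alpha$, Eqs.~(\ref{E2}) read $dX/dr=\frac12rX(d\phi/dr)^2$ and
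$d(rN\omega)/dr=Xv$. For a charge at the center, Gauss's law gives
\begin{equation}
{\cal G}=\int_r^\infty\frac{X}{r'^2}\,dr'=\frac Xr+\int_r^\infty\frac{dX}{dr'}\,
\frac{dr'}{r'} .
\end{equation}
Since $X/r-1/\ell=O(r)$, this proves (\ref{center}), with no use of the bound on $\Delta$.
The self-energy at the center thus depends on the whole core, and does not vanish although
the metric is locally Minkowskian there.

Because $X$ is nondecreasing, the first of Eqs.~(\ref{E1}) also gives
\begin{equation}\label{om}
0\le\alpha\omega=\frac1{rX}\int_0^rXv\,dr'\le\frac1r\int_0^rv\,dr'\le1-\alpha^2 .
\end{equation}
Next I claim that, for $\Delta<1/2$ and $r>0$,
\begin{equation}\label{P}
P<2\phi^2(1-\phi^2).
\end{equation}
This holds at large $r$, where $P$ and $\phi^2$ both tend to $\Delta$. From (\ref{E1}) and
(\ref{E2}), $\dot P=2\alpha(P-\phi^2)+(2\alpha-\omega)\dot\phi^2$. At a point of equality in
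(\ref{P}), therefore,
\begin{equation}
\frac d{d\xi}\left[P-2\phi^2(1-\phi^2)\right]
=(2\alpha-\omega)\dot\phi^2-4(1-2\phi^2)\phi\dot\phi+2\alpha(1-2\phi^2)\phi^2 .
\end{equation}
As a quadratic in $\dot\phi$ the right side is strictly positive, because at such a point
$\alpha(2\alpha-\omega)=2(1-P)+3\alpha\omega>2(1-2\phi^2)>0$. But at the outermost point of
equality the derivative cannot be positive. There is thus no such point, and (\ref{P})
follows.

Equations (\ref{om}) and (\ref{P}) imply $\alpha^2\ge1-P>(1-\phi^2)^2$ and
$3\alpha\omega\le P$, whence $\omega\le\frac23\phi^2$. Adding the two equations (\ref{E2})
gives $\dot a=1-\alpha^2+\omega^2-\phi^2$. The quantities in (\ref{defs}) become
\begin{gather}
4W=2\phi^2-P-3\omega^2,\qquad z=2(1-\alpha a)-\phi^2,\\
b=a\sigma^2-\frac{\phi^2}{a}(1-\alpha^2+\omega^2)+2\omega(1-\alpha^2-\alpha\omega),
\qquad \sigma\equiv\frac\phi a-\dot\phi .\label{b}
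\end{gather}
It follows that $\frac23\phi^4\le4W\le2\Delta$. With (\ref{aone}) this gives
$1-\Delta\le a\le1$. So for $\Delta\le1/50$ the conditions (\ref{hyp}) hold with $w=0.01$
and $a\ge0.98$, and $b$ is bounded. In (\ref{b}) the last term is non-negative by
(\ref{om}), and $1-\alpha^2+\omega^2\le P\le2\phi^2$. Hence
\begin{equation}\label{blow}
b\ge a\sigma^2-\frac{2\phi^4}{a}.
\end{equation}
A negative term is really present: near the center $b=-\phi^4/2+O(r^6)$, so (A) cannot be
used. Two estimates show that the positive term dominates in (\ref{force}).

For the first, let $F=\phi^4/8+\phi^6/(12\Delta)$, so that $0\le dF/d\phi\le\phi^3$. Use
(\ref{j}), $\dot\phi=\phi/a-\sigma$, and the inequalities $a-4+4/a\ge1$ and $a-4+6/a\ge3$,
valid for $0<a\le1$. They give
\begin{equation}
\frac1j\frac{d(jF)}{d\xi}\ge\frac{\phi^4}8+\frac{\phi^6}{4\Delta}-\phi^3|\sigma|
\ge\frac{\phi^4}8-\Delta\sigma^2 .
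\end{equation}
As $j$ vanishes exponentially at both ends,
\begin{equation}\label{hardy}
\int j\phi^4d\xi\le8\Delta\int j\sigma^2d\xi .
\end{equation}

For the second, let $\zeta=\xi-\xi_0$. By (\ref{sturm}) and (\ref{delta}), the $n$th term of
$K$ is at most
\begin{equation}\label{maj}
\frac{1.005\,n}{0.995\,(4n^2-1)}\times
\begin{cases}e^{-0.98(2n+1)\zeta},&\zeta>0,\\ e^{\,0.98(2n-1)\zeta},&\zeta<0.\end{cases}
\end{equation}
The integrals of these functions add up to
\begin{equation}
\frac{1.005}{0.995\times0.98}\sum_{n\ge2}\frac{4n^2}{(4n^2-1)^2}
=\frac{1.005}{0.995\times0.98}\left(\frac{\pi^2}{16}-\frac49\right)<0.178 .
\end{equation}
Consider the averages $A(k)=k\int_0^\infty e^{-k\zeta}\phi^4d\zeta$. Since $\phi$ is
nondecreasing, $A(k)$ does not increase with $k$, and it bounds $\phi^4$ on $\zeta<0$. All
the rates for $\zeta>0$ in (\ref{maj}) exceed $3.02$, while (\ref{j}) gives
$j\ge\frac13e^{-3.02\zeta}$ there. Thus
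\begin{equation}\label{Kbound}
\int K\phi^4d\xi\le0.178\,A(3.02)\le1.62\int j\phi^4d\xi .
\end{equation}
Inserting (\ref{kernel}), (\ref{blow}), (\ref{hardy}) and (\ref{Kbound}) in (\ref{force}),
\begin{align}
-R_0\dot H&\ge0.98\times0.9875\int j\sigma^2d\xi-\frac{2\,(1.02+1.62)}{0.98}\int j\phi^4d\xi
\nonumber\\
&\ge(0.967-43.2\,\Delta)\int j\sigma^2d\xi\ \ge\ \frac1{10}\int j\sigma^2d\xi .
\end{align}
The last integral is positive, because $\sigma$ does not tend to zero at infinity. This
proves (B). By (\ref{om}), $N$ is nonincreasing, which is the gravitational repulsion of
\cite{HL}. So the total energy $MN+U$ of a charge of any mass $M\ge0$ has no barrier either.

A further question is whether the finite size of the magnetic monopole can change the sign.
In \cite{JUE} the two cores may be comparable, and then the point charge is not a good
approximation. At $G=0$ the two sectors decouple, and the flat-space monopoles can be placed
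at any separation ${\bf d}$. To first order the global monopole produces the metric
$-(1+2\Phi)dt^2+(1-2\Psi)d{\bf x}^2$, with
\begin{equation}\label{lin}
\nabla^2\Phi=-8\pi GV,\qquad\nabla^2(\Phi+\Psi)=4\pi GQ,\qquad
Q=\eta^2\left(\frac{f'^2}2+\frac{f^2}{r^2}\right)-V .
\end{equation}
Here $f$ is the flat profile, obeying $f''+2f'/r-2f/r^2=\eta^{-2}dV/df$. The potential drops
out of the derivative of $Q$:
\begin{equation}\label{Q}
Q'=-\frac{2\eta^2}{r}\left(f'-\frac fr\right)^2\le0 .
\end{equation}
Thus $Q$ decreases to zero for any $V$.

Let $\rho$, $\Pi$ and $\tau$ be the energy density, the radial pressure and the trace of the
spatial stress of the flat magnetic monopole. With no direct coupling between the sectors,
its energy-momentum tensor is separately conserved. The force density on it is then
$\frac12T^{\mu\nu}\nabla g_{\mu\nu}=-\rho\nabla\Phi-\tau\nabla\Psi$. Deformations of the
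profiles change this only at higher order, and the spherical self-field exerts no net force.
So at order $G$ the force is $-\nabla_{\bf d}E$, with
\begin{equation}
E=\Phi*\rho+\Psi*\tau=\Phi*\Lambda+(\Phi+\Psi)*\tau,\qquad
\Lambda\equiv\rho-\tau=(D_i\varphi^a)^2+4V_m>0 .
\end{equation}
The star denotes convolution, $\varphi^a$ is the Higgs field, and
$V_m=\frac14\lambda_m(\varphi^a\varphi^a-\eta_m^2)^2$ with $\lambda_m\ge0$.

The trace $\tau$ has zero integral and hence no definite sign. What is needed is the sign of
$\Pi$, which has been studied numerically in \cite{Pa,FK}. It can be found analytically as
follows. Let $x=e\eta_mr$ and $\beta=\lambda_m/e^2$, and let primes in this paragraph and the
next denote $d/dx$. The gauge profile $u$ of the fundamental monopole decreases from $1$ to
$0$, the Higgs profile $h$ increases from $0$ to $1$, and
\begin{equation}\label{ymh}
u''=\frac{u(u^2-1)}{x^2}+h^2u,\qquad(x^2h')'=2u^2h-\beta x^2h(1-h^2).
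\end{equation}
The Bogomol'nyi combinations \cite{Bo} $Y=u'+uh$ and $Z=x^2h'-1+u^2$ vanish at $x=0$ and
satisfy
\begin{equation}
Y'=hY+\frac{uZ}{x^2},\qquad Z'=2uY-\beta x^2h(1-h^2).
\end{equation}
Suppose that $Y<0$ on a maximal interval $(x_1,x_2)$. Then $Y(x_1)=0$. Moreover
$Z(x_1)\le0$, either because $x_1=0$ or because $Y'(x_1)\le0$. On the interval $Z'<0$, so
$Z<0$, and then $Y'<0$. Thus $Y$ cannot return to zero at $x_2$. This is a contradiction
even if $x_2=\infty$, since $Y(\infty)=0$. Hence $Y\ge0$, that is, $|u'|\le uh$.

The radial pressure is
\begin{equation}
\frac{\Pi}{e^2\eta_m^4}=\frac{u'^2-u^2h^2}{x^2}+\frac{h'^2}2-\frac{(1-u^2)^2}{2x^4}
-\frac\beta4(1-h^2)^2 ,
\end{equation}
and (\ref{ymh}) gives
\begin{equation}
\frac{(x^4\Pi)'}{e^2\eta_m^4}=2x\,(u'^2-u^2h^2)-\beta x^3(1-h^2)^2\le0 .
\end{equation}
Therefore $\Pi\le0$ everywhere. It vanishes identically for $\beta=0$, and approaches the
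Coulomb value $-1/(2e^2r^4)$ for $\beta>0$.

It follows that $\Theta(r)=-\int_r^\infty r'\,\Pi(r')\,dr'$ is non-negative, nonincreasing
and $O(r^{-2})$. Conservation of the stress gives
$\tau=3\Pi+r\,d\Pi/dr=\nabla^2\Theta$. Since $\Phi+\Psi$ grows only logarithmically, one may
integrate twice by parts to obtain
\begin{equation}\label{E}
E=\Phi*\Lambda+4\pi G\;Q*\Theta .
\end{equation}
The first term is radial, and its Laplacian is $-8\pi G\,V*\Lambda$. This is strictly
negative, for $V\equiv0$ along the solution would force $f\propto r$. By Gauss's law the
first term has a negative derivative at every $d>0$. The derivative of the second term is
\begin{equation}
4\pi G\int Q'(|{\bf y}|)\,(\hat{\bf y}\cdot\hat{\bf d})\,\Theta(|{\bf d}-{\bf y}|)\,d^3y .
\end{equation}
Pair each ${\bf y}$ having ${\bf y}\cdot{\bf d}>0$ with its mirror image in the plane
${\bf y}\cdot{\bf d}=0$. The first point is closer to ${\bf d}$, so by (\ref{Q}) and the
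monotonicity of $\Theta$ the pair gives a non-positive contribution. Thus $E'(d)<0$. At the
center $E''=\frac13\nabla^2E$, and one more integration by parts with (\ref{Q}) gives
\begin{equation}\label{hess}
E''(0)=-\frac{8\pi G}{3}\int\left[V\Lambda+\eta^2|\Pi|\left(\frac{df}{dr}-\frac fr\right)^2
\right]d^3x<0 .
\end{equation}
This proves (C).\footnote{For $\beta>0$ and large $d$, the second term of (\ref{E}) behaves
as $\pi^3\Delta/(8e^2d)$. This is the point charge value $\pi^2q^2\Delta/32d$ with
$q^2=4\pi/e^2$, obtained here independently of the mode sum.}

The concentric configuration is therefore a maximum of the energy under relative
translations. Neglecting the recoil of the global monopole, a small displacement of a
magnetic monopole of mass $M$ grows at the rate $(|E''(0)|/M)^{1/2}$, and meets no barrier
afterwards. For weak gravity this establishes the break-up expected in \cite{AU}, without
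recourse to the angular deformation considered there.

These conclusions have definite limits. The number $1/50$ in (B) is sufficient, and I do not
claim that it is optimal. For the actual monopole with $1/50<\Delta<1$ the sign of the
self-force is not decided here. Statement (C) gives the leading order in $G$, and says
nothing about composites close to gravitational collapse. Finally, a direct coupling between
the two scalar fields, as in \cite{BBH,AHU}, is not covered and might bind the cores.

\end{document}
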